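\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{unnumberedTheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{rappels}[theorem]{Rappels}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\us}{\underline s}
\newcommand{\st}{\operatorname{st}}
\newcommand{\St}{\operatorname{St}}
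\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Derb}{\operatorname{Der^b}}
\newcommand{\Hotb}{\operatorname{Hot^b}}
\newcommand{\Smod}{\operatorname{-Smod}}
\newcommand{\DMT}{\operatorname{MTDer}_{(B^\vee)}(X^\vee,\kk)}
\newcommand{\Perv}{\operatorname{Perv}_{(B^\vee)}(X^\vee_{\mathbb C},\kk)}
\newcommand{\Ton}{T^{\mathrm{on}}}
\newcommand{\Tout}{T^{\mathrm{out}}}

\begin{document}
\title[Motives and Small Primes]{Mixed Motives and Modular Category $\cO$ in Small Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split semisimple simply connected group with Coxeter number $h$ over a field $\kk$ of characteristic $p$. For $p>h$, Eberhardt and Kelly showed that stratified mixed Tate motives on the dual flag variety are a graded version of Soergel's modular category $\cO$.\\
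We find the exact range of this theorem for $G$ and for its quantum groups at roots of unity in $\kk$. For $G$ it holds whenever the category is defined, that is, for $p\geq h$. For the quantum groups it holds for all good primes and, if $G$ is almost simple, for no bad prime.\\
In every characteristic we identify the quantum category with modular perverse sheaves. We also show that the Koszul duality of Achar and Riche between parity and tilting sheaves fails for all bad primes.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Modular Category $\cO$}
Let $\kk$ be a field of characteristic $p>0$. Let $G/\kk$ be a split semisimple simply connected group with Weyl group $W$ and Coxeter number $h$, and let $X^\vee/\overline{\mathbb F}_p$ be the flag variety of the dual group. Soergel's \emph{modular category} $\cO(G)$ is the subquotient of the category of $G$-modules whose simple objects have highest weights $\st+w\rho$, where $w\in W$ and $\st$ is the Steinberg weight \cite{Soe00}. Eberhardt and Kelly \cite[Theorem 5.4]{EK} prove that the category $\DMT$ of stratified mixed Tate motives is a graded version of $\Derb(\cO(G))$.

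The motives exist for every $p$, but the theorem assumes $p>h$. The same bound appears in the comparisons of $\cO(G)$ with perverse sheaves in \cite[Theorem 2.4]{AR} and \cite[\S1.7]{BR}. In type $E_8$ it excludes all $p\leq 29$. In this paper we determine which restrictions on $p$ are really needed.

\subsection{Small Primes}
For $p<h$ some of the weights $\st+w\rho$ are not dominant, so $\cO(G)$ does not exist. The reason is that $p$ is both the characteristic of the coefficients and the size of the alcoves. These two roles are separated by passing to Lusztig's quantum group at a root of unity $\zeta\in\kk$ with $\zeta^2\neq1$. Soergel's recipe then yields a category $\cO(G,\zeta)$ whenever the weights $\st+w\rho$ are dominant, for example if $\zeta$ has prime order greater than $h$. For every $p$ there are infinitely many such $\zeta\in\overline{\mathbb F}_p$. We put $\cO(G,1)=\cO(G)$.

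\begin{unnumberedTheorem}[Theorem \ref{thm:main}]
Assume that $\cO(G,\zeta)$ is defined, which for $\zeta=1$ means $p\geq h$. If $\zeta\neq 1$, assume that $p$ is good for $G$. Then $\cO(G,\zeta)$ has a graded version $\cO^{\Z}(G,\zeta)$, and there is an equivalence
\[\DMT\stackrel{\sim}{\to}\Derb(\cO^{\Z}(G,\zeta)).\]
After forgetting the grading, it sends indecomposable parity motives of weight zero to indecomposable projectives, and $*$-extensions from Bruhat cells to Weyl modules.
\end{unnumberedTheorem}

For $G$ itself this adds the last possible case $p=h$. The main gain is in the quantum case, where the bound on $p$ no longer grows with the rank:
\begin{center}
\begin{tabular}{l|c|c|c|c|c|c|c}
 & $A_{n-1}$ & $B_n,C_n$ & $D_n$ & $G_2$ & $F_4,E_6$ & $E_7$ & $E_8$\\\hline
\cite{EK}, $\zeta=1$ & $p>n$ & $p>2n$ & $p>2n-2$ & $p>6$ & $p>12$ & $p>18$ & $p>30$\\
here, $\zeta\neq1$ & all $p$ & $p>2$ & $p>2$ & $p>3$ & $p>3$ & $p>3$ & $p>5$
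\end{tabular}
\end{center}

\subsection{Bad Primes}
One would like to have no hypothesis on $p$ at all. We show that this is impossible, and that the second row of the table is optimal in every type.

\begin{unnumberedTheorem}[Theorem \ref{thm:bad}, Corollary \ref{cor:perv}]
Let $\zeta\neq1$ be such that $\cO(G,\zeta)$ is defined.
\begin{enumerate}
\item If $G$ is almost simple and $p$ is bad, there is no degrading functor (Definition \ref{def:degrading}) from $\DMT$ to $\Derb(\cO(G,\zeta))$.
\item For every $p$ there is an equivalence $\cO(G,\zeta)\cong\Perv$ with the category of Bruhat constructible perverse sheaves on the complex dual flag variety.
\end{enumerate}
\end{unnumberedTheorem}

Achar and Riche prove for good $p$ that parity sheaves on a flag variety are a graded version of tilting perverse sheaves on the dual one. They suggest that this may be true for all $p$ \cite[Theorem 2.1, Remark 2.3(3)]{AR}. The calculation behind (1) shows that it is false for every bad prime (Corollary \ref{cor:AR}).

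\subsection{Relation to other work}
\begin{enumerate}
\item The overall strategy is Soergel's \cite{Soe90,Soe00}, and our motivic input is taken from \cite{EK}. An integral version of that input is due to Eberhardt and Scholbach \cite{ES}.
\item The main step is the \emph{Endomorphismensatz}, Theorem \ref{thm:endo}. For $p>h$, and for quantum groups in characteristic zero, it goes back to \cite[19.8]{AJS}. The idea of using a partial trace is Bernstein's \cite{Ber}. We apply it over a discrete valuation ring with semisimple generic fibre, and combine it with the self-duality of the coinvariant algebra. Our proof of the \emph{Struktursatz} is the double centraliser argument of \cite{KSX}.
\item The multiplicative coinvariant algebra, and the description of perverse sheaves by its Soergel modules, come from Bezrukavnikov and Riche \cite{BR}. Proposition \ref{prop:log} is a variant of the ``logarithm'' of \cite[Proposition 5.5]{AR}.
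\item In type $A$, Elias and Losev \cite{EL} relate quantum $\mathfrak{gl}_n$ in any characteristic to Soergel bimodules. Riche and Williamson \cite{RW} describe the tilting $G$-modules by parity sheaves for all $p$. We expect that the type $A$ cases of Theorem \ref{thm:main}, including $p=h$, can also be extracted from these works. Our proof uses neither and is uniform in the type. For complex roots of unity, see \cite{Vu} for an action of the affine Hecke category on the principal block.
\end{enumerate}

\subsection{Outline}
Section \ref{sec:O} defines $\cO(G,\zeta)$ and its translation functors. Section \ref{sec:soergel} describes its projective objects by Soergel modules, for every $p$. Section \ref{sec:good} compares these with motives, and Section \ref{sec:bad} treats bad primes. The results quoted from the literature are stated in Appendix \ref{sec:rappels}.

\section{The subquotient around the Steinberg weight}\label{sec:O}
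\subsection{Definition}
Denote by $\Phi\supset\Phi^+$ the roots and positive roots of $G$, by $S$ the simple reflections, and by $\alpha_s$ the simple roots. Let $(\ ,\ )$ be the invariant form for which the short roots of each component have square length $2$, and put $d_\alpha=(\alpha,\alpha)/2$.

\begin{setting}\label{sett}
We treat two cases in parallel.
\begin{enumerate}
\item In the \emph{algebraic case}, $\zeta=1$, $\ell_\alpha=p$ for all $\alpha\in\Phi$, and $\Rep$ is the category of finite dimensional rational $G$-modules. Here we replace each factor $\operatorname{SL}_n$ of $G$ by $\operatorname{GL}_n$. Linked weights agree on the centre, so this does not change the categories defined below.
\item In the \emph{quantum case}, $\zeta\in\kk$ is a root of unity with $\zeta^2\neq1$, and $\ell_\alpha$ is the order of $\zeta^{2d_\alpha}$. Now $\Rep$ is the category of finite dimensional type $1$ modules over the divided power quantum group of $G$ at $\zeta$.
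\end{enumerate}
Let $\bX$ be the character lattice, and fix $\varpi_s\in\bX$ dual to the simple coroots. Put $\rho=\sum_s\varpi_s$, $\rho_\ell=\sum_s\ell_{\alpha_s}\varpi_s$ and $\st=\rho_\ell-\rho$. We always assume
\begin{equation}\label{eq:star}
\langle\rho,\alpha^\vee\rangle<\ell_\alpha\qquad\text{for all }\alpha\in\Phi^+.
\end{equation}
\end{setting}

Condition \eqref{eq:star} says exactly that all weights $\st+w\rho$ are dominant. In the algebraic case it reads $p\geq h$. A component not of type $A$ has even Coxeter number at least $4$, so for such a component the inequality is strict. Hence, in the algebraic case, $\bX/\Z\Phi$ has no $p$-torsion and the torsion index of the dual group is prime to $p$.

The vectors $\ell_\alpha\alpha$ form a root system $\Phi_\ell$ with Weyl group $W$ and simple roots $\ell_{\alpha_s}\alpha_s$. In particular $\ell_\alpha$ divides $\langle\beta,\alpha^\vee\rangle$ for $\beta\in\Z\Phi_\ell+\Z\rho_\ell$. The affine Weyl group $W_\ell=W\ltimes\Z\Phi_\ell$ acts on $\bX$ without any shift. Let $\uparrow$ be the order on $\bX$ generated by
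\[\gamma-n\alpha\uparrow\gamma\qquad\text{for }\alpha\in\Phi^+,\ n>0,\ n\equiv\langle\gamma,\alpha^\vee\rangle\bmod\ell_\alpha.\]
If $\st+\gamma$ is dominant, write $M(\gamma)$ for the Weyl module of highest weight $\st+\gamma$ and $L(\gamma)$ for its head.

From now on $\lambda$ and $\mu$ denote weights among $0$, $\rho$ and $\lambda_s=\rho-\varpi_s$. They satisfy $0\leq\langle\lambda,\alpha^\vee\rangle<\ell_\alpha$ for all $\alpha\in\Phi^+$. So the stabiliser $W_\lambda$ of $\lambda$ in $W_\ell$ lies in $W$; it equals $W$, $\{e\}$ and $\{e,s\}$ respectively. Each $\gamma\in W_\ell\lambda$ therefore has a unique decomposition $\gamma=w\lambda+\beta(\gamma)$ with $w\lambda\in W\lambda$ and $\beta(\gamma)\in\Z\Phi_\ell$.

\begin{lemma}\label{lem:order}
Let $\gamma,\gamma'\in W_\ell\lambda$. If $\gamma\uparrow\gamma'$, then $\beta(\gamma')-\beta(\gamma)\in\mathbb N\Phi_\ell^+$. Moreover $\gamma\uparrow\lambda$ if and only if $\beta(\gamma)\in-\mathbb N\Phi_\ell^+$.
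\end{lemma}
\begin{proof}
Let $\gamma'=w\lambda+\beta'$, and let $\gamma=\gamma'-n\alpha$ be a generating relation. Then $n=\langle w\lambda,\alpha^\vee\rangle+m\ell_\alpha$ with $m\in\Z$. As $n>0$ and $\langle w\lambda,\alpha^\vee\rangle<\ell_\alpha$, we have $m\geq0$. The first claim follows from $\gamma=s_\alpha w\lambda+\beta'-m\ell_\alpha\alpha$.

For the second it remains to note that $w\lambda\uparrow\lambda$, and that $\gamma-\ell_\alpha\alpha\uparrow\gamma$ by one or two generating relations.
\end{proof}

\begin{definition}
Let $\cA_\lambda\subset\Rep$ be the Serre subcategory generated by the $L(\gamma)$ with $\gamma\uparrow\lambda$. Let $\cN_\lambda\subset\cA_\lambda$ be generated by those with $\beta(\gamma)\neq0$. We put
\[\cO_\lambda=\cA_\lambda/\cN_\lambda\qquad\text{and}\qquad\cO=\cO(G,\zeta)=\cO_\rho.\]
We write $M_w$ and $L_w$ for the images of $M(w\rho)$ and $L(w\rho)$ in $\cO$.
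\end{definition}
For $\zeta=1$ this is Soergel's category. By Lemma \ref{lem:order} and strong linkage (Rappels \ref{rap:rep}(2)), both $\cA_\lambda$ and $\cN_\lambda$ are generated by the Weyl modules they contain.

\subsection{Translation functors}
Let $V(\nu)$ be the indecomposable tilting module of highest weight $\nu$, and let $\operatorname{pr}_\lambda$ be the projection to the linkage class $W_\ell\lambda$. If $\mu-\lambda$ is dominant, put
\[T_\lambda^\mu=\operatorname{pr}_\mu(-\otimes V(\mu-\lambda)),\qquad T_\mu^\lambda=\operatorname{pr}_\lambda(-\otimes V(\mu-\lambda)^*).\]
These functors between the two linkage classes are exact and biadjoint.

\begin{lemma}\label{lem:trans}
For $\lambda,\mu$ in either order, $T_\lambda^\mu$ maps $\cA_\lambda$ to $\cA_\mu$ and $\cN_\lambda$ to $\cN_\mu$. The module $T_\lambda^\mu M(w\lambda)$ has a filtration with factors $M(w\mu')$, one for each $\mu'\in W_\lambda\mu$.
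\end{lemma}
\begin{proof}
Let $V$ be the tilting module defining $T_\lambda^\mu$, and let $\chi(\gamma)$ be the Weyl character of $\st+\gamma$. Then $M(\gamma)\otimes V$ has character $\sum_\nu\dim(V_\nu)\,\chi(\gamma+\nu)$.

For a weight $\nu$ of $V$, we have $\lambda+\nu\in W_\ell\mu$ only if $\lambda+\nu\in W_\lambda\mu$, and then $\nu$ is extremal. This is \cite[II.7.7]{Jan}, a statement about two points in the closure of an alcove. Hence for $y\in W_\ell$ the module $T_\lambda^\mu M(y\lambda)$ has character $\sum_{\mu'\in W_\lambda\mu}\chi(y\mu')$.

The points $y\lambda$ and $y\mu'$ lie in the closure of one alcove, so each term is zero or the character of $M(y\mu')$. Since $\beta(y\mu')=\beta(y\lambda)$, the first claim follows. The second follows because $M(w\lambda)\otimes V$ and its summands have Weyl filtrations.
\end{proof}

Thus the $T_\lambda^\mu$ induce exact biadjoint functors between the categories $\cO_\lambda$. For $s\in S$ we abbreviate $\Ton=T_\rho^{\lambda_s}$, $\Tout=T_{\lambda_s}^\rho$ and $\theta_s=\Tout\Ton$.

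\subsection{Projective objects}
The module $M(\lambda)$ is projective in $\cA_\lambda$, because its highest weight is the largest weight that occurs there. For a word $\us=(s_1,\dots,s_n)$ in $S$ put $Q_{\us}=\theta_{s_n}\cdots\theta_{s_1}M_e$.

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item If $ws>w$, then $\theta_sM_w\cong\theta_sM_{ws}$, and there is an exact sequence $0\to M_w\to\theta_sM_w\to M_{ws}\to0$.
\item Each $Q_{\us}$ is projective in $\cO$. If $\us$ is a reduced word for $x$, there is an epimorphism $Q_{\us}\to M_x$ whose kernel is filtered by objects $M_y$ with $y<x$.
\item In that case the projective cover $P_x$ of $L_x$ is the only indecomposable summand of $Q_{\us}$ that does not occur for a shorter word.
\item $\cO$ has finite global dimension, so $\Derb(\cO)\cong\Hotb(\Proj\cO)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:trans}, $\Ton M_w\cong M(w\lambda_s)\cong\Ton M_{ws}$, and $\theta_sM_w$ has factors $M_w$ and $M_{ws}$. The one of larger highest weight is a submodule. This proves (1), and (2) follows by induction.

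For any word, $Q_{\us}$ is filtered by objects $M_y$ with $y$ the product of a subword. As $M_y$ has simple head $L_y$, only such $y$ can label a summand $P_y$ of $Q_{\us}$. Together with (2) this gives (3).

By (1) and induction, each $M_w$ has finite projective dimension. The same follows for each $L_w$ by induction on the highest weight.
\end{proof}

\begin{lemma}\label{lem:big}
\begin{enumerate}
\item $\cA_0=\cO_0$ is semisimple. Its only simple object is $\St=M(0)$, which is tilting.
\item $P^\lambda=T_0^\lambda\St$ is tilting, and it is projective and injective in $\cA_\lambda$ and in $\cO_\lambda$. The functor $\V^\lambda=\Hom(P^\lambda,-)$ is the same in both categories. We have $\dim\V^\lambda M(w\lambda)=1$ and $\dim\End(P^\lambda)=|W\lambda|$.
\item Write $P=P^\rho$ and $P^s=P^{\lambda_s}$. Then $\Tout P^s\cong P$ and $\Ton P\cong P^s\oplus P^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
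(1) Let $\beta\in\mathbb N\Phi_\ell^+$ be such that $\st-\beta$ is dominant. Then $\langle\beta,\alpha_s^\vee\rangle$ is divisible by $\ell_{\alpha_s}$ and less than $\ell_{\alpha_s}$, so it is nonpositive for all $s$. This gives $(\beta,\beta)\leq0$, hence $\beta=0$. So $M(0)$ is simple and therefore tilting, and it is projective in $\cA_0$.

(2) By adjunction $\V^\lambda=\Hom(\St,T_\lambda^0-)$ and $\Hom(-,P^\lambda)=\Hom(T_\lambda^0-,\St)$, in both categories. By Lemma \ref{lem:trans}, $T_\lambda^0M(w\lambda)\cong\St$, and $P^\lambda$ has one Weyl factor for each element of $W\lambda$.

(3) Weyl modules form a basis of the Grothendieck group of $\cA_\lambda$. So a projective object $Q$ is determined by the numbers $\dim\Hom(Q,M(\gamma))$. By adjunction these vanish for all four objects if $\beta(\gamma)\neq0$. If $\beta(\gamma)=0$, they equal $1$ for $\Tout P^s$ and $P$, and $2$ for $\Ton P$ and $P^s\oplus P^s$.
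\end{proof}

\section{Soergel modules}\label{sec:soergel}
No condition on $p$ other than \eqref{eq:star} is used in this section.

\subsection{The coinvariant algebra}
\begin{notation}\label{not:R}
We fix a complete discrete valuation ring $R$ with residue field $\kk$ and fraction field $K$, an $R$-algebra $\Lambda$ with a $W$-action, an element $\delta\in\Lambda$, and $R$-points $x_\gamma$ of $\mathbb T=\operatorname{Spec}\Lambda$.
\begin{enumerate}
\item In the algebraic case, $R$ has characteristic zero and $\Lambda=\Sym(\bY)\otimes R$, where $\bY$ is the cocharacter lattice. We put $\delta=\prod_{\alpha>0}\alpha^\vee$, and $x_\gamma=\gamma$ for $\gamma\in\bX$.
\item In the quantum case, $R=\kk[[t]]$, and the quantum parameter over $R$ is $q=\zeta(1+t)$, which is not a root of unity. We put $\Lambda=R[\bX]$ and $\delta=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$. For $\gamma\in\bX$ with $2\gamma\in\Z\Phi$, the point $x_\gamma$ is given by $e^\nu\mapsto q^{2(\nu,\gamma)}$.
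\end{enumerate}
We write the group $\mathbb T$ additively, so $\gamma\mapsto x_\gamma$ is additive and $W$-equivariant. A bar denotes reduction to $\kk$. We put $\tau=x_{\rho_\ell}$.

The \emph{coinvariant algebra} is $C=\Lambda\otimes_{\Lambda^W}\kk$, where $\Lambda^W\to\kk$ is evaluation at the identity of $\mathbb T(\kk)$. Let $C_s\subset C$ be the image of $\Lambda^s$. The category $C\Smod$ of \emph{Soergel modules} consists of the summands of finite direct sums of modules $C\otimes_{C_{s_n}}\cdots C\otimes_{C_{s_1}}\kk$.
\end{notation}

\begin{lemma}\label{lem:points}
The point $\bar\tau$ is fixed by $W$, and $\bar x_\rho+\bar\tau$ has trivial stabiliser in $W$. Moreover $\delta(\tau)\neq0$ and $\delta(x_\rho+\tau)\in R^\times$.
\end{lemma}
\begin{proof}
In the algebraic case $\bar\tau=0$. In the quantum case $e^{\alpha_s}(\bar\tau)=1$ for all $s$. Either way $\bar\tau$ is fixed by $W$.

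Let $\beta=\sum c_s\alpha_s\in\Z\Phi$. Then $\bar x_\beta=0$ if and only if $\beta\in\Z\Phi_\ell$. In the algebraic case this holds because $\bX/\Z\Phi$ has no $p$-torsion. In the quantum case it holds because $e^{\varpi_s}(\bar x_\beta)=\zeta^{2d_{\alpha_s}c_s}$. So if $w$ fixes $\bar x_\rho$, then $w\rho-\rho\in\Z\Phi_\ell$. This forces $w=e$, since $\rho$ has trivial stabiliser in $W_\ell$.

Finally, up to a unit, $\delta(x_\gamma)$ is the product over $\alpha>0$ of the factors $\langle\gamma,\alpha^\vee\rangle$, respectively $q^{2d_\alpha\langle\gamma,\alpha^\vee\rangle}-1$. These are nonzero for $\gamma=\rho_\ell$. By \eqref{eq:star} they are units for $\gamma=\rho+\rho_\ell$.
\end{proof}

We deform $C$ to $C_R=\Lambda\otimes_{\Lambda^W}R$, where now $\Lambda^W\to R$ is evaluation at $\tau$. Let $C_{s,R}\subset C_R$ be the image of $\Lambda^s$. Consider the map and the bilinear form
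\[C_R\to K^W,\quad f\mapsto\bigl(f(w^{-1}\tau)\bigr)_{w\in W},\qquad B(a,b)=\frac1{\delta(\tau)}\sum_{w\in W}\sgn(w)\,a_wb_w,\]
where $K^W$ denotes the algebra of $K$-valued functions on $W$. By Rappels \ref{rap:inv}, $C_R$ is free of rank $|W|$, and $B$ induces a perfect $R$-valued pairing on it. So $C_R$ embeds in $K^W$, and
\begin{equation}\label{eq:selfdual}
C_R=\{a\in K^W\mid B(a,C_R)\subset R\}.
\end{equation}

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item $C_R$ is local, and $C_R\otimes_R\kk\cong C$, with $C_{s,R}$ mapping onto $C_s$. The algebra $C$ is local and self-injective of dimension $|W|$.
\item $C$ is free of rank two over $C_s$, and $\Hom_{C_s}(C,-)\cong C\otimes_{C_s}-$.
\item $C_{s,R}=\{a\in C_R\mid a_w=a_{ws}\text{ for all }w\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Translation by $\bar\tau$ is a $W$-equivariant automorphism of $\mathbb T_\kk$, and it gives the isomorphism. The primes of $\Lambda$ over a prime of $\Lambda^W$ form one $W$-orbit, so both rings are local. The reduction of $B$ makes $C$ a Frobenius algebra.

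(2) In the quantum case let $\xi=e^{\varpi_s}$. In the algebraic case choose $\xi\in\bY\otimes R$ with $\langle\alpha_s,\xi\rangle=1$. Then $\Lambda$ is generated over $\Lambda^s$ by $\xi$, which is a root of $(T-\xi)(T-s\xi)$. As $\xi\neq s\xi$, we get $\Lambda=\Lambda^s\oplus\Lambda^s\xi$. So $C$ is the quotient of $C_s[T]$ by a monic quadratic polynomial, and such an extension is Frobenius.

(3) In the same way $C_R=C_{s,R}\oplus C_{s,R}\xi$. So $C_{s,R}$ is a saturated sublattice of rank $|W|/2$. It is contained in the right hand side, which has the same rank.
\end{proof}

\subsection{Endomorphismensatz}
\begin{theorem}\label{thm:endo}
There is an isomorphism $\End(P)\cong C$. For each $s\in S$, the functor $\Tout$ identifies $\End(P^s)$ with $C_s$.
\end{theorem}
\begin{proof}
We lift tilting modules to $R$ by Rappels \ref{rap:rep}(3), and indicate the base ring by a subscript. Since $P_K=\bigoplus_wM(w\rho)_K$, we have $\End(P_R)\subset\End(P_K)=K^W$. For the first claim it suffices to show that $\End(P_R)=C_R$.

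\emph{Step 1: $C_R\subset\End(P_R)$.} By Rappels \ref{rap:rep}(5), each $z\in\Lambda^W$ gives an endomorphism of $P_R$. Its $w$-component is
\[z(x_{\rho_\ell+w\rho})=z(x_\rho+w^{-1}\tau).\]
So this endomorphism is the image of $z$ under the surjection $\Lambda\to C_R$, $f\mapsto f(x_\rho+\cdot\,)$. Let $J$ be the kernel of that surjection.

The only maximal ideal containing $J$ is that of $\bar x_\rho+\bar\tau$. By Lemma \ref{lem:points}, the ideals $wJ$ are therefore pairwise comaximal. Given $f\in\Lambda$, choose $F\in f+J$ that lies in $wJ$ for all $w\neq e$. Then $\sum_ww^{-1}F$ is invariant and congruent to $f$ modulo $J$. Hence $\Lambda^W$ surjects onto $C_R$.

\emph{Step 2: $\End(P_R)\subset C_R$.} Let $a\in\End(P_R)$. Extend it by zero to $\St_R\otimes V(\rho)_R$, of which $P_R$ is a summand. Its partial trace is an element $c\in\End(\St_R)=R$. Taking full traces over $K$ and using the dimension formula in Rappels \ref{rap:rep}(4), we obtain
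\[c\,\delta(\tau)=\sum_wa_w\,\delta(x_{\rho_\ell+w\rho})=\sum_w\sgn(w)\,a_w\,\delta(x_\rho+w^{-1}\tau).\]
Let $u=\delta(x_\rho+\cdot\,)\in C_R$, which is a unit by Lemma \ref{lem:points}. We have shown that $B(a,u)\in R$ for all $a\in\End(P_R)$. For $f\in C_R$, the element $afu^{-1}$ lies in $\End(P_R)$ by Step 1. So $B(a,f)=B(afu^{-1},u)\in R$, and $a\in C_R$ by \eqref{eq:selfdual}.

\emph{Step 3: the wall.} Let $\varphi:\End(P^s)\to\End(P)=C$ be the map induced by $\Tout$ and Lemma \ref{lem:big}(3). Lift an element of $\End(P^s)$ to $f\in\End(P^s_R)$. There are no nonzero maps between lifts of tilting modules from different linkage classes. Hence $f\otimes1$ preserves the summand $P_R$ of $P_R^s\otimes V(\varpi_s)_R$, and it induces an element $a\in C_R$ there.

Over $K$, the map $f$ acts on each summand $M(\gamma)_K$ of $P^s_K$ by a scalar $f_\gamma$, where $\gamma\in W\lambda_s$. By Lemma \ref{lem:trans}, $M(w\rho)_K$ occurs in $M(\gamma)_K\otimes V(\varpi_s)_K$ only for $\gamma=w\lambda_s$. Thus $a_w=f_{w\lambda_s}=a_{ws}$. By Lemma \ref{lem:C}(3), the image of $\varphi$ lies in $C_s$.

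Finally, $\Hom(\Tout P^s,P)\cong\Hom(P^s,P^s\oplus P^s)$ is a faithful $\End(P^s)$-module, and the action on it factors through $\varphi$. So $\varphi$ is injective. Both $\End(P^s)$ and $C_s$ have dimension $|W|/2$, which finishes the proof.
\end{proof}

\subsection{Struktursatz}
We now regard $\V=\Hom(P,-)$ as an exact functor from $\cO$ to $C$-modules.

\begin{lemma}\label{lem:Vtheta}
There is an isomorphism of functors $\V\theta_s\cong C\otimes_{C_s}\V$.
\end{lemma}
\begin{proof}
By adjunction and Theorem \ref{thm:endo}, $\V^{\lambda_s}\Ton N$ is the restriction of $\V N$ to $C_s$. As $\Ton P$ is a sum of copies of $P^s$, we get
\[\V\theta_sN\cong\Hom(\Ton P,\Ton N)\cong\Hom_{C_s}(\V^{\lambda_s}\Ton P,\V^{\lambda_s}\Ton N)\cong\Hom_{C_s}(C,\V N).\]
These isomorphisms are natural in $N$ and compatible with the endomorphisms of $P$. Now apply Lemma \ref{lem:C}(2).
\end{proof}

\begin{theorem}\label{thm:struktur}
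The functor $\V$ induces an equivalence $\Proj\cO(G,\zeta)\stackrel\sim\to C\Smod$. It sends $Q_{\us}$ to $C\otimes_{C_{s_n}}\cdots C\otimes_{C_{s_1}}\kk$, and $P_{w_0}$ to $C$.
\end{theorem}
\begin{proof}
The object $P$ is indecomposable, since $C$ is local. The object $M_{w_0}$ is simple in $\cO$, since $w_0\rho$ is the smallest weight in $W\rho$. By adjunction, $\Hom(P,M_{w_0})$ and $\Hom(M_{w_0},P)$ are one-dimensional. So $P$ is both the projective cover and the injective hull of $L_{w_0}$.

We claim that $\Hom(N,P)\to\Hom_C(\V N,C)$ is bijective for all $N\in\cO$. Both sides are exact in $N$, so we may take $N$ simple. For $N\neq L_{w_0}$ both sides vanish. For $N=L_{w_0}$ both are one-dimensional, and the map is nonzero because $\V$ preserves monomorphisms.

Call $N'\in\cO$ \emph{copresented} if there is an exact sequence $0\to N'\to P^{\oplus a}\to P^{\oplus b}$. For such $N'$ and any $N$, the claim and left exactness give $\Hom(N,N')\cong\Hom_C(\V N,\V N')$. Since $\theta_s$ is exact and $\theta_sP\cong P\oplus P$, the functor $\theta_s$ preserves copresented objects.

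Every $M_w$ embeds in a sum of copies of $P$. This holds for $w_0$, and it follows for all $w$ by descending induction, because $M_w\subset\theta_sM_{ws}$ if $ws>w$. Hence the socle of any object filtered by the $M_w$ is a sum of copies of $L_{w_0}$, and such an object also embeds in a sum of copies of $P$. Now $M_e\subset P$, and the quotient is filtered by the $M_w$. So $M_e$ is copresented, and then so is every $Q_{\us}$.

By Lemma \ref{lem:proj}, $\V$ is therefore fully faithful on projectives. The description of the image follows from $\V M_e=\kk$ and Lemma \ref{lem:Vtheta}.
\end{proof}

\begin{corollary}\label{cor:perv}
In the quantum case, $\cO(G,\zeta)\cong\Perv$ for every $p$. In particular $\cO(G,\zeta)$ does not depend on $\zeta$.
\end{corollary}
\begin{proof}
Both categories have finite length and enough projectives. By Theorem \ref{thm:struktur} and Rappels \ref{rap:BR}, the projectives of each form the category $C\Smod$.
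\end{proof}

\section{Motives and good primes}\label{sec:good}
\subsection{Comparison of coinvariant algebras}
Let $\pi_s:X^\vee\to Z_s$ be the $\mathbb P^1$-bundle attached to $s\in S$. Put $H=CH^\bullet(X^\vee)\otimes\kk$, and let $H_s\subset H$ be the pullback of $CH^\bullet(Z_s)\otimes\kk$.

\begin{proposition}\label{prop:log}
In the algebraic case, and in the quantum case for good $p$, there is an isomorphism of algebras $H\cong C$ that maps each $H_s$ onto $C_s$.
\end{proposition}
\begin{proof}
The algebraic case is Rappels \ref{rap:mot}(2). In the quantum case let $\m\subset\kk[\bX]$ be the augmentation ideal, so that $\m/\m^2=\bX\otimes\kk$. We construct a lattice $\bY$ as in Rappels \ref{rap:mot}(2), and a $W$-equivariant linear map $\sigma:\bY\otimes\kk\to\m$ that surjects onto $\m/\m^2$. This can be done for each component of $\Phi$ separately.

In type $A_{n-1}$ take $\bY=\Z^n$, the character lattice of $\operatorname{GL}_n$, and $\sigma(\varepsilon_i)=e^{\varepsilon_i}-1$.

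In the other types let $\bY$ be the coweight lattice. We realise it through $(\ ,\ )$ as the span of the $\varpi_s/d_{\alpha_s}$. Since $p$ is good, $\bY\otimes\Z_{(p)}=\bX\otimes\Z_{(p)}$. Let $\Xi$ be the orbit $\{\pm\varepsilon_i\}$ in the classical types, and the set of short roots in the exceptional types. Put
\[\sigma(y)=\sum_{\nu\in\Xi}(\nu,y)\,e^\nu.\]
The coefficients lie in $\frac12\Z$ and sum to zero. The class of $\sigma(y)$ in $\m/\m^2$ is $\sum_\nu(\nu,y)\nu=cy$, where $c=|\Xi|\,(\nu,\nu)/\operatorname{rank}\Phi$. For the types $B,C,D,G_2,F_4,E_6,E_7,E_8$ we find $c=4,2,2,6,12,24,36,60$. In each case $c$ is prime to $p$.

Now $\sigma$ extends to a $W$-equivariant homomorphism $\Sym(\bY)\otimes\kk\to\kk[\bX]$. The invariants of $W$, or of $s$, in $\kk[\bX]$ are spanned by orbit sums, so they lift to $\Lambda$. We therefore obtain a homomorphism $H\to C$ that sends $H_s$ into $C_s$. It is surjective, because $C$ is local artinian and $\sigma$ surjects onto $\m/\m^2$. Comparing dimensions proves both claims.
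\end{proof}

\subsection{The degrading functor}
Let $j_x$ be the inclusion of the Bruhat cell of $x\in W$, and let $E_x$ be the corresponding indecomposable parity motive of weight zero. Put $E=\bigoplus_xE_x$ and
\[A=\bigoplus_{n\in\Z}\Hom(E,E(n)[2n]).\]

\begin{definition}\label{def:degrading}
A \emph{degrading functor} is a $\kk$-linear triangulated functor
\[v:\DMT\to\Derb(\cO(G,\zeta))\]
with an isomorphism $v\circ(1)[2]\cong v$. We require that its image generates the target as a triangulated category, and that for all $F,F'$ it induces an isomorphism
\[\bigoplus_{n\in\Z}\Hom(F,F'(n)[2n])\stackrel\sim\to\Hom(vF,vF').\]
\end{definition}

\begin{theorem}\label{thm:main}
In Setting \ref{sett}, assume that $\zeta=1$ or that $p$ is good for $G$.
\begin{enumerate}
\item There is a degrading functor $v$ with $v(E_x)\cong P_x$ for all $x\in W$.
\item $\cO(G,\zeta)$ is equivalent to the category of finite dimensional right $A$-modules. Let $\cO^\Z(G,\zeta)$ be the category of graded such modules. Then
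\[\DMT\cong\Derb(\cO^\Z(G,\zeta)),\]
and $v$ corresponds to forgetting the grading.
\item $v(j_{x*}\un)\cong M_x$. In particular $[M_x:L_y]$ is the rank of $j_x^*E_y$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Rappels \ref{rap:mot}(3), Proposition \ref{prop:log}, Theorem \ref{thm:struktur} and Lemma \ref{lem:proj}(4), we have functors
\[\DMT\cong\Hotb(H\Smod^\Z)\to\Hotb(C\Smod)\cong\Derb(\cO),\]
where the middle one forgets the grading. Let $v$ be the composite. It sends the Bott--Samelson motive $E_{\us}$ to $Q_{\us}$. It induces the required isomorphism on morphisms, because forgetting the grading does.

An indecomposable finite dimensional graded module stays indecomposable when the grading is forgotten. Two such modules become isomorphic only if they differ by a shift \cite{GG}. So the characterisations of $E_x$ in Rappels \ref{rap:mot}(1) and of $P_x$ in Lemma \ref{lem:proj}(3) give $v(E_x)\cong P_x$. These objects generate $\Derb(\cO)$.

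(2) By (1) we have $A\cong\End(\bigoplus_xP_x)$, and $A$ has finite global dimension. The motives of weight zero form the category of finitely generated graded projective $A$-modules. Its bounded homotopy category is $\Derb(\cO^\Z(G,\zeta))$.

(3) Put $N=j_{x*}\un$. It is pointwise $!$-pure, so Rappels \ref{rap:mot}(1) gives $\Hom(P_y,vN[a])=0$ for $a\neq0$. Thus $vN\in\cO$. For $F$ of weight zero, adjunction gives
\begin{equation}\label{eq:rank}
\dim\Hom(vF,vN)=\operatorname{rank}j_x^*F.
\end{equation}
In particular no $L_y$ with $y<x$ is a composition factor of $vN$.

Let $\us$ be a reduced word for $x$. The adjunction map $E_{\us}\to j_{x*}j_x^*E_{\us}=N$ has fibre $i_*i^!E_{\us}$, where $i$ is the inclusion of the boundary of the cell. This fibre is pointwise $!$-pure. So every map to $N$ from a motive of weight zero lifts to $E_{\us}$, and $Q_{\us}\to vN$ is an epimorphism. By Lemma \ref{lem:proj}(2) it factors through $M_x$.

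It remains to show that $\dim\Hom(Q_{\us},M_x)=\operatorname{rank}j_x^*E_{\us}$ for all $x$ and all words $\us$. For the empty word both sides equal $\delta_{e,x}$. Appending $s$ to the word replaces each side, viewed as a function $r$ of $x$, by $r(x)+r(xs)$. On the left this follows from adjunction and Lemma \ref{lem:proj}(1). On the right it follows from base change and pointwise purity, since a fibre of $\pi_s$ is the union of a point and an affine line.

By \eqref{eq:rank}, no $Q_{\us}$ has a nonzero map to the kernel of $M_x\to vN$. So this kernel vanishes. The last assertion is \eqref{eq:rank} for $F=E_y$.
\end{proof}

\section{Bad primes}\label{sec:bad}
In this section we are in the quantum case and $\Phi$ is irreducible of rank $r$. Thus $C$ is the quotient of $\kk[\bX]$ by the elements $f-f(1)$, where $f$ runs over the orbit sums of the fundamental weights. We write $\m$ for the augmentation ideal of any of the rings below.

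\subsection{Elements of square zero}
\begin{lemma}\label{lem:square}
Let $p=2$ and $\Phi$ be of type $B_r$ or $C_r$ with $r\geq2$, or let $p=3$ and $\Phi$ be of type $G_2$. Then no element of $\m\setminus\m^2$ in $C$ has square zero.
\end{lemma}
\begin{proof}
\emph{Type $B_r$, $r\geq3$.} The associated graded ring of $\Z[\bX]$ for its augmentation ideal is $\Sym(\bX)$. Let $f=\sum e^\nu$ be the orbit sum of $\varpi_j$. Expanding $e^\nu$ as an exponential series shows that $f-f(1)$ has no linear term, and that its quadratic term is
\[\tfrac12\sum_\nu\nu^2=m\kappa,\qquad m=\sum_\nu\nu_1^2,\qquad\kappa=\tfrac12\sum_i\varepsilon_i^2=2\varpi_r^2-\sum_{i<i'}\varepsilon_i\varepsilon_{i'}\in\Sym^2(\bX).\]
Here $\nu_1$ is the coefficient of $\varepsilon_1$ in $\nu$. We have $m=2^j\binom{r-1}{j-1}$ for $j<r$, and $m=2^{r-2}$ for $j=r$. These numbers are even, so all relations of $C$ lie in $\m^3$. The claim follows.

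\emph{Type $C_r$, $r\geq2$, including $B_2=C_2$.} Put $z_i=e^{\varepsilon_i}-1$. The relations are the elementary symmetric functions in the elements
\[e^{\varepsilon_i}+e^{-\varepsilon_i}=z_i^2/(1+z_i).\]
Modulo $\m^4$ only the first one survives, and it equals $g^2+\sum z_i^3$ with $g=\sum z_i$.

Suppose that an element with linear part $\sum c_iz_i\neq0$ has square zero. Then, in $\kk[\bX]$,
\[\sum c_i^2z_i^2\equiv(b+l)\Bigl(g^2+\sum z_i^3\Bigr)\pmod{\m^4}\]
for a constant $b$ and a linear form $l$. Degree two gives $b\neq0$. Degree three then shows that $g^2$ divides $\sum z_i^3$. This is false, since $z_1^3+z_2^3$ is squarefree in characteristic $2$.

\emph{Type $G_2$.} Write the short roots as $\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$ with $\sum\varepsilon_i=0$. Let $e_1,e_2,e_3=1$ be the elementary symmetric functions in the $e^{\varepsilon_i}$. The two orbit sums are $e_1+e_2$ and $e_1e_2-3$. So the relations of $C$ are $e_1+e_2=0$ and $e_1^2=0$.

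Let $g_1,g_2,g_3$ be the elementary symmetric functions in the $z_i=e^{\varepsilon_i}-1$. Then $e_1=g_1$, $e_2=2g_1+g_2$ and $e_3=1+g_1+g_2+g_3$. Hence in $C$ we have
\[g_2=0,\qquad g_3=-g_1,\qquad g_1^2=0.\]
Put $z=z_1$ and $u=z_2-z_3$. From $z^3-g_1z^2+g_1=0$ we get $g_1=z^3/(z^2-1)$, and so $z^6=0$. From $z_2+z_3=g_1-z$ and $z_2z_3=z(z-g_1)$ we get $u^2=-g_1z=z^4$. The elements $z$ and $u$ generate $C$, and $\dim C=12$. Therefore
\[C=\kk[z,u]/(z^6,\ u^2-z^4).\]
Suppose that $a+bu\in\m$ has square zero, where $a,b\in\kk[z]/(z^6)$. Then $ab=0$ and $a^2+b^2z^4=0$. If $b$ were a unit, we would get $a=0$ and $z^4=0$, which is false. So $b\in(z)$. Then $a^2=0$, so $a\in(z^3)$ and $a+bu\in\m^2$.
\end{proof}

\begin{proposition}\label{prop:noniso}
Let $p$ be bad for $\Phi$, and let $F$ be the flag variety of type $\Phi$ or $\Phi^\vee$. Then the $\kk$-algebras $C$ and $H'=CH^\bullet(F)\otimes\kk$ are not isomorphic.
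\end{proposition}
\begin{proof}
In $C$ we have $\dim\m/\m^2\leq r$. The degree one part of $H'$ has dimension $r$. If $p$ is a torsion prime for $F$, this part does not generate $H'$, by Rappels \ref{rap:mot}(2). Then $\dim\m/\m^2>r$ in $H'$, and we are done.

Otherwise $p=2$ and $F$ has type $C_r$, or $p=3$ and $F$ has type $G_2$. In both cases $H'$ has a nonzero element of degree one with square zero. For $C_r$, the invariant $\sum\varepsilon_i^2$ is congruent to $(\sum\varepsilon_i)^2$ modulo $2$. For $G_2$, the invariant $\varepsilon_1^2+\varepsilon_1\varepsilon_2+\varepsilon_2^2$ is congruent to $(\varepsilon_1-\varepsilon_2)^2$ modulo $3$. Now apply Lemma \ref{lem:square}.
\end{proof}

\subsection{Nonexistence of degrading functors}
\begin{theorem}\label{thm:bad}
In the quantum case, let $G$ be almost simple. A degrading functor $\DMT\to\Derb(\cO(G,\zeta))$ exists if and only if $p$ is good for $G$.
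\end{theorem}
\begin{proof}
For good $p$ use Theorem \ref{thm:main}. Conversely, let $v$ be a degrading functor. By Rappels \ref{rap:mot}(1), the object $vE$ generates $\Derb(\cO)$ and has no self-extensions of nonzero degree. Its endomorphism ring is $A$. So $A$ is derived equivalent to $A'=\End(\bigoplus_xP_x)$, and the two algebras have isomorphic centres \cite[Theorem 6.4, Proposition 9.2]{Ric}.

By Theorem \ref{thm:struktur}, $A'$ is the endomorphism ring of a $C$-module $D$ that has $C$ as a summand. A central element acts on this summand by some $c\in C$. It then acts by $c$ on all of $D$, because every element of $D$ lies in the image of a map $C\to D$. So the centre of $A'$ is $C$.

On the other hand, $H=\bigoplus_n\Hom(\un,\un(n)[2n])$ maps to the centre of $A$ by the tensor product. This map is injective, because $\un=E_{w_0}$ is a summand of $E$. Hence $H$ embeds in $C$. Both have dimension $|W|$, so $H\cong C$. By Proposition \ref{prop:noniso}, $p$ is good.
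\end{proof}

\begin{corollary}\label{cor:AR}
Let $p$ be bad for $\Phi$, and let $F_{\mathbb C}$ be the complex flag variety of type $\Phi$. Write $\mathcal E_w$ for the indecomposable parity sheaves on $F_{\mathbb C}$, and $\mathcal T_w$ for the indecomposable tilting perverse sheaves on $X^\vee_{\mathbb C}$, with coefficients in $\kk$. There is no $\kk$-linear functor $\nu$ from parity complexes to tilting perverse sheaves with $\nu(\mathcal E_w)\cong\mathcal T_{w^{-1}}$ and an isomorphism $\nu\circ[1]\cong\nu$ inducing
\[\bigoplus_{n\in\Z}\Hom(\mathcal E,\mathcal E'[n])\cong\Hom(\nu\mathcal E,\nu\mathcal E').\]
\end{corollary}
\begin{proof}
The object $\mathcal E_{w_0}$ is a shifted constant sheaf. So $\nu$ would identify $H^\bullet(F_{\mathbb C},\kk)=CH^\bullet(F)\otimes\kk$ with $\End(\mathcal T_{w_0})$. The latter is $C$ by Rappels \ref{rap:BR}, which contradicts Proposition \ref{prop:noniso}.
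\end{proof}

\appendix
\section{Rappels: Results from the literature}\label{sec:rappels}
\subsection{Representations}
\begin{rappels}\label{rap:rep}
We use Setting \ref{sett} and Notation \ref{not:R}. General references are \cite{Jan} in the algebraic case, and \cite{APW} and \cite[\S2]{AST} in the quantum case. Arbitrary roots of unity in arbitrary fields are treated in \cite{And03}.
\begin{enumerate}
\item Weyl modules have Weyl's character. They are the universal finite dimensional highest weight modules, and they have absolutely simple heads. Modules with a Weyl filtration are closed under summands and tensor products \cite{Par}. Such a filtration can be arranged with larger highest weights at the bottom. Tilting modules are closed under summands, tensor products and duals.

\item \textbf{(Strong linkage)} If $L(\gamma)$ is a composition factor of $M(\gamma')$, then $\gamma\uparrow\gamma'$. The category $\Rep$ is the direct sum of the Serre subcategories attached to the $W_\ell$-orbits. See \cite[II.6]{Jan} and \cite{And03}. The usual dot action on $\st+\gamma$ becomes our action on $\gamma$ because $\ell_\alpha$ divides $\langle\rho_\ell,\alpha^\vee\rangle$.

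\item \textbf{(Lifting)} Every tilting module is the reduction of an $R$-free module. For two such lifts, $\Hom$ is $R$-free and commutes with reduction, since there are no extensions between tilting modules. So isomorphisms and direct sum decompositions lift. See \cite[II.E]{Jan} and \cite{And97}. Over $K$ all modules are semisimple and the Weyl modules are absolutely simple.

\item \textbf{(Traces)} The $R$-free modules of finite rank form a pivotal category, where in the quantum case one uses $K_{2\rho}$. Hence left and right duals agree, and an endomorphism of $N\otimes V$ has a partial trace in $\End(N)$ with the same (quantum) trace. The Weyl module of highest weight $\gamma$ has (quantum) dimension $\delta(x_{\gamma+\rho})/\delta(x_\rho)$. In the quantum case we use this, and the next item, only for weights in $\frac12\Z\Phi$.

\item \textbf{(Centre)} Each $z\in\Lambda^W$ gives a natural endomorphism of these modules, which acts on the Weyl module of highest weight $\gamma$ by $z(x_{\gamma+\rho})$.

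In the quantum case, let $z$ be the character of a Weyl module $V$ and take the partial trace over $V$ of the double braiding \cite{Dri}. This is defined over $R$. Indeed the quasi-$R$-matrix is integral \cite[24.1.6, Ch.~32]{Lus}, and the diagonal factor is an integral power of $q$ on weights in $\frac12\Z\Phi$.

In the algebraic case this is the Harish-Chandra homomorphism. For a factor $\operatorname{GL}_n$ it is surjective over $\Z$, by the Capelli elements \cite{CL}. For any other factor, $p$ exceeds its Coxeter number $h$, and $\Lambda^W$ is generated in degrees $j\leq h$. In these degrees it is spanned by the sums $\sum_\nu\dim(V_\nu)\,\nu^j$, with $\nu$ viewed as a linear form via $(\ ,\ )$. These sums are the leading terms of the images of $\operatorname{tr}_V(\Omega^j)$, where $\Omega$ is the Casimir tensor. Surjectivity follows by induction on the degree.
\end{enumerate}
\end{rappels}

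\subsection{Invariants}
\begin{rappels}\label{rap:inv}
The ring $\Lambda$ is free of rank $|W|$ over $\Lambda^W$, and
\[(f,g)\mapsto\delta^{-1}\sum_{w\in W}\sgn(w)\,w(fg)\]
is a perfect $\Lambda^W$-valued pairing. In the quantum case this holds already over $\Z$, by \cite{Ste} and \cite[Proposition 1.6]{KL}. In the algebraic case it holds because the torsion index is invertible in $R$ \cite{Dem73}.
\end{rappels}

\subsection{Motives and perverse sheaves}
\begin{rappels}\label{rap:mot}
For a word $\us$ put $E_{\us}=\pi_{s_n}^*\pi_{s_n*}\cdots\pi_{s_1}^*\pi_{s_1*}j_{e*}\un$.
\begin{enumerate}
\item For every $p$, the motives of weight zero generate $\DMT$ and are pointwise pure. They are the finite sums of the $E_x(n)[2n]$. The motive $E_x$ is supported on the closure of the cell of $x$. Up to twist, it is the only indecomposable summand of $E_{\us}$, for $\us$ a reduced word for $x$, that does not occur for a shorter word. If $F$ is pointwise $*$-pure and $F'$ is pointwise $!$-pure, both of weight zero, then $\Hom(F,F'[a])=0$ for $a\neq0$. See \cite[Lemma 3.16, Theorem 4.5, \S4.3.1]{EK}.

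\item We have $\dim H=|W|$ and $\dim H_s=|W|/2$. Let $\bY$ be the character lattice of a reductive group with flag variety $X^\vee$. If its torsion index is prime to $p$, then $H=\Sym(\bY)\otimes_{\Sym(\bY)^W}\kk$. If not, $\Sym(\bY)\otimes\kk\to H$ is not surjective. See \cite{Dem73,Dem74}.

In the first case $H_s$ is the image of $\Sym(\bY)^s$. Indeed $H_s$ is the kernel of a Demazure operator, so it contains this image, which has dimension $|W|/2$ as in Lemma \ref{lem:C}(2).

For $\operatorname{GL}_n$ the torsion index is $1$. For simply connected groups its prime divisors, the \emph{torsion primes}, are the bad primes other than $2$ in type $C_r$ and $3$ in type $G_2$.

\item If $p$ is not a torsion prime, there is an equivalence $\DMT\cong\Hotb(H\Smod^\Z)$ with complexes of graded Soergel modules. It turns $(1)[2]$ into the shift of the grading, and $E_{\us}$ into $H\otimes_{H_{s_n}}\cdots H\otimes_{H_{s_1}}\kk$. See \cite[Lemma 4.18, Theorem 4.19]{EK}. The subring written $C^s$ there is our $H_s$.
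\end{enumerate}
\end{rappels}

\begin{rappels}[\cite{BR}]\label{rap:BR}
Let $\kk$ be any field and let $C=\Z[\bX]\otimes_{\Z[\bX]^W}\kk$, where $\bX$ is the weight lattice of $\Phi$. In $\Perv$ we have $\End(\mathcal T_{w_0})\cong C$. The tilting objects form a category equivalent to $C\Smod$, and so do the projective objects.
\end{rappels}

\end{document}
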